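\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\pr}[1]{\mathsf{P}\left( #1 \right)}
\newcommand{\EXP}[1]{\mathsf{E}\!\left( #1 \right)}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{center}
{\bf Short Proofs of Percolation and Connectivity\\
in AB Random Geometric Graphs}\\[1ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
Scatter $A$-points and $B$-points as independent Poisson processes, and join two
$A$-points when some $B$-point is within range of both. Iyer and Yogeshwaran
proved three theorems for this graph: percolation occurs with enough $B$-points
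once the one-type graph of twice the range is supercritical, the connectivity
threshold on the torus obeys almost sure bounds, and the number of isolated nodes
has a Poisson limit. We give short, self-contained proofs of all three, in every
dimension $d\ge2$, from one discretization. Percolation is read off from an
independent site model defined directly by the two processes. Connectivity follows
from a pigeonhole argument, which also yields the exact limit predicted by Penrose.

\medskip\noindent
{\sl AMS subject classifications}: Primary: 60D05, 60K35; Secondary: 05C80.\\
{\sl Keywords:} Random geometric graph, $AB$ percolation, connectivity,
isolated nodes.

\section{Introduction}
\label{sec:intro}

In $AB$ percolation on a graph, the vertices are labelled $A$ or $B$
independently, only edges whose ends have different labels are kept, and one asks
for an infinite component. The model goes back to \cite{Halley80}. Such a
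component never appears on $\mZ^2$ (\cite{Appel87}), but it can on the triangular
lattice (\cite{Wierman87}). The continuum version was introduced in \cite{IY},
with wireless networks of two kinds of node in mind. It is a two-type relative of
the graph of \cite{Gilbert61}, for which see \cite{Meester96,Penrose03}.

The percolation theorem of \cite{IY} is planar. Its proof uses box crossings, a
dependent bond model and a Peierls argument. The bounds on the connectivity
threshold given there rest on the connectivity theorem for one-type graphs, and
the Poisson limit rests on a vacancy estimate and the Stein--Chen method. The
closest later work is \cite{Penrose14}. There the percolation theorem is extended
to all $d\ge2$ by scaling, passing to a lattice $AB$ model, and coupling that
model to site percolation through an auxiliary array of Bernoulli variables. The
same paper finds the exact connectivity threshold in the unit square, using
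lattice animals, the Brunn--Minkowski inequality and a topological analysis of
large components. It predicts the corresponding limit on the $d$-dimensional
torus, leaving the details unchecked.

Our aim is to prove the three theorems with less. We use $A$-cells of twice the
side of the $B$-cells, so that the $B$-cell midway between $A$-cells $z$ and $z'$
has index $z+z'$. For percolation, we cut the $B$-cells into slices and give each
slice to a single site. The sites are then independent from the outset, and no
intermediate $AB$ model or auxiliary randomness is needed. For connectivity, we
exhibit $N$ disjoint rays leaving each site and $N$ disjoint shells around it.
Fewer than $N$ vacant cells cannot block all the rays or all the shells. This
treats small and large components at once, and does not use the one-type theorem.
Beyond elementary probability, the only result we quote is the Mecke formula.

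Several ideas are borrowed. Comparing with a lower intensity on a fine lattice,
and sharing the randomness of a $B$-cell among the sites near it, are due to
\cite{Penrose14}; our percolation proof is a simplification of that one. The
packing argument for isolated nodes and the use of a subsequence are standard,
and appear in \cite{Penrose03,IY}. The comparison of isolated nodes with
uncovered $A$-points is from \cite{IY}, and viewing the latter as Poisson given
the uncovered set is the approach of \cite{Higgs24}. We have not seen the argument
by rays and shells, or the comparison in the full range $c<2^d$, elsewhere.

Sections~\ref{sec:perc} and~\ref{sec:conn} define the models and state the
results. The proofs are in Sections~\ref{sec:perc_proofs}
and~\ref{sec:conn_proofs}.

\section{Percolation in the Continuum $AB$ Model}
\label{sec:perc}

\subsection{Model Definition}

Throughout, $d\ge2$. We write $|\cdot|$ for the Euclidean norm (and for the size
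of a finite set), $\|\cdot\|$ for volume, $B_x(r)$ for the closed ball of radius
$r$ about $x$, and $\theta_d$ for the volume of the unit ball. A graph
\emph{percolates} if it has an infinite component.

Let $\Phi^{(1)}$ and $\Phi^{(2)}$ be independent Poisson processes in $\mR^d$
with intensities $\lam$ and $\mu$. Their points are the $A$-points and the
$B$-points respectively.

\begin{defn}
The graphs $\tilde G(\lam,r)$ and $G(\lam,\mu,r)$ both have vertex set
$\Phi^{(1)}$. Two vertices are adjacent in $\tilde G(\lam,r)$ if they are at most
$2r$ apart, and in $G(\lam,\mu,r)$ if some $B$-point is within distance $2r$ of
both. The critical intensities are
\begin{align*}
\lam_c(r)&:=\sup\{\lam:\mathsf{P}(\tilde G(\lam,r)\text{ percolates})=0\},\\
\mu_c(\lam,r)&:=\sup\{\mu:\mathsf{P}(G(\lam,\mu,r)\text{ percolates})=0\}.
\end{align*}
\end{defn}

\subsection{Main Result}

Since $G(\lam,\mu,r)$ is a subgraph of $\tilde G(\lam,2r)$, we have
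$\mu_c(\lam,r)=\infty$ for $\lam<\lam_c(2r)$. The same holds at
$\lam=\lam_c(2r)$, by \cite{Dereudre18}. The converse is the percolation theorem
of \cite{IY} when $d=2$, and is due to \cite{Penrose14} when $d\ge3$.

\begin{thm}
\label{thm:perc}
Let $d\ge2$, $r>0$ and $\lam>\lam_c(2r)$. Then $\mu_c(\lam,r)<\infty$.
\end{thm}

\section{Connectivity of $AB$ Random Geometric Graphs}
\label{sec:conn}

\subsection{Model Definition}

Let $U=\mR^d/\mZ^d$ be the unit torus with its usual metric. Let
$(\cP^{(1)}_t)_{t>0}$ and $(\cP^{(2)}_t)_{t>0}$ be independent families of
Poisson processes on $U$, where $\cP^{(i)}_t$ has intensity $t$ and increases
with $t$. This coupling is explicit in \cite{Penrose14} and is used in the
subsequence argument of \cite{IY}. Fix $c>0$. At stage $t$, the $A$-points are
those of $\cP^{(1)}_t$ and the $B$-points are those of $\cP^{(2)}_{ct}$.

\begin{defn}
The graph $G_n(r)$ has the $A$-points of stage $n$ as vertices, two being
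adjacent if some $B$-point of stage $n$ is within distance $r$ of both. Let
$W_n(r)$ be its number of isolated nodes, and let
$M_n:=\sup\{r\ge0:W_n(r)>0\}$. For $\beta>0$ put
\[
r_n(c,\beta):=\left(\frac{\log(n/\beta)}{cn\theta_d}\right)^{1/d},\qquad
\alpha_n^*(c):=\inf\{a:G_n(a^{1/d}r_n(c,1))\text{ is connected}\}.
\]
\end{defn}

\subsection{Main Results}

\begin{thm}
\label{thm:conn}
For every $d\ge2$ and $c>0$, almost surely,
\[
\lim_{n\to\infty}\alpha_n^*(c)=\max\{1,\,c/2^d\}.
\]
\end{thm}

\begin{remark}\rm
The connectivity theorem of \cite{IY} states that, almost surely,
$1\le\liminf\alpha_n^*(c)\le\limsup\alpha_n^*(c)\le\alpha(c)$, where
\[
\alpha(c):=\inf\bigl\{a:\|B_0(a^{1/d})\cap B_{c^{1/d}e_1}(a^{1/d})\|>\theta_d\bigr\}
\]
and $e_1=(1,0,\dots,0)$. For the intersection to have volume above $\theta_d$,
each ball must have volume above $\theta_d$, so $a>1$, and the balls must
overlap, so $a>c/2^d$. Thus $\alpha(c)\ge\max\{1,c/2^d\}$, and
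Theorem~\ref{thm:conn} contains both bounds. Its limit is the one predicted in
\cite{Penrose14}. We do not treat the boundary of the square, which that paper
does.
\end{remark}

\begin{thm}
\label{thm:poisson}
Let $d\ge2$, $0<c<2^d$ and $\beta>0$. As $n\to\infty$, $W_n(r_n(c,\beta))$
converges in distribution to a Poisson variable of mean $\beta$, its expectation
tends to $\beta$, and $\pr{M_n\le r_n(c,\beta)}\to e^{-\beta}$.
\end{thm}

In \cite{IY} this is proved for $c<c_0$, where $c_0=1$ if $d\ge3$ and $1<c_0<4$
if $d=2$. It is also shown there that the expectation diverges for $c>2^d$, so
the transition in $c$ suggested in that paper takes place at $2^d$.

\section{Proofs for Section~\ref{sec:perc}}
\label{sec:perc_proofs}

All three proofs use the following cells. Given $h>0$ and $z\in\mZ^d$, the
\emph{$A$-cell} $z$ is the half-open cube of side $2h$ centred at $2hz$, and the
\emph{$B$-cell} $z$ is the half-open cube of side $h$ centred at $hz$. A cell is
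\emph{occupied} if it contains a point of its own type, and \emph{vacant}
otherwise. For an integer $m\ge1$ let $D:=\{w\in\mZ^d:|w|\le m\}$. The centre of
the $B$-cell $z+z'$ is at distance $h|z-z'|$ from the centres of the $A$-cells
$z$ and $z'$. Hence
\begin{equation}
\label{eqn:mid}
\parbox{0.8\textwidth}{if $z-z'\in D$, then every point of the $B$-cell $z+z'$ is
within distance $(m+2\sqrt d)h$ of every point of the $A$-cells $z$ and $z'$.}
\end{equation}

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:perc}.}
Pick $\nu\in(\lam_c(2r),\lam)$. Put $h=2r/(m+2\sqrt d)$ and $s=4r/(m-\sqrt d)$,
with $m>\sqrt d$ so large that $\lam(2h)^d>\nu s^d$. This is possible since
$s/(2h)\to1$ as $m\to\infty$. Call $z,z'\in\mZ^d$ neighbours if $z-z'\in D$.

Tile $\mR^d$ by cubes of side $s$, indexed by $\mZ^d$. These contain vertices of
$\tilde G(\nu,2r)$ independently with probability $p=1-e^{-\nu s^d}$. Adjacent
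vertices lie in cubes whose indices are at most $4r/s+\sqrt d=m$ apart. As
$\nu>\lam_c(2r)$, independent site percolation with parameter $p$, or any larger
parameter, therefore has an infinite cluster with positive probability.

Now cut each $B$-cell into $|D|$ slices of equal volume, labelled by the elements
of $D$. For each $w\in D$, give slice $w$ of the $B$-cell $2z+w$ to the site $z$.
Call $z$ \emph{open} if its $A$-cell is occupied and each of its slices contains
a $B$-point. A slice has only one owner, since $w$ and $2z+w$ determine $z$. So
the sites are open independently, with probability
\[
\bigl(1-e^{-\lam(2h)^d}\bigr)\bigl(1-e^{-\mu h^d/|D|}\bigr)^{|D|}.
\]
This exceeds $p$ for all large $\mu$, and then the open sites have an infinite
cluster with positive probability. If $z$ and $z'=z+w$ are distinct open
neighbours, the $B$-cell $z+z'=2z+w$ is occupied, so by (\ref{eqn:mid}) the
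$A$-points of the cells $z$ and $z'$ are adjacent in $G(\lam,\mu,r)$. An infinite
open cluster thus gives an infinite component of $G(\lam,\mu,r)$. \qed

\section{Proofs for Section~\ref{sec:conn}}
\label{sec:conn_proofs}

Put $\kappa:=\min\{c,2^d\}$, so that the limit in Theorem~\ref{thm:conn} is
$c/\kappa$. The lower bound comes from isolated nodes.

\begin{prop}
\label{prop:lower}
Almost surely, $\liminf_{n\to\infty}\alpha_n^*(c)\ge c/\kappa$.
\end{prop}

\begin{proof}
Fix $\gamma\in(0,1)$ and define $r$ by $\kappa n\theta_dr^d=\gamma\log n$. Choose
$\ep\in(0,1)$ with $\gamma':=\gamma((1+\ep)^d+\ep^d/\kappa)<1$. Call $x\in U$
\emph{good} if $B_x(\ep r)$ contains exactly one $A$-point and, in addition,
\begin{itemize}
\item for $c\le2^d$, there is no $B$-point in $B_x((1+\ep)r)$;
\item for $c>2^d$, there is no other $A$-point in $B_x(2(1+\ep)r)$.
\end{itemize}
In either case the $A$-point is isolated in $G_n(r)$. For large $n$ we have
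$n\theta_d\ep^dr^d\ge1$, so $x$ is good with probability at least
\[
\exp(-n\theta_d\ep^dr^d)\exp(-\kappa n\theta_d(1+\ep)^dr^d)=n^{-\gamma'}.
\]
For some constant $b>0$, the torus holds at least $bn/\log n$ disjoint balls of
radius $4r$. Their centres are good independently, so the probability that none
is good is at most $\exp(-bn^{1-\gamma'}/\log n)$, which is summable. Almost
surely, for all large $n$, $G_n(r)$ thus has an isolated node and at least two
vertices, whence $\alpha_n^*(c)\ge\gamma c/\kappa$. Let $\gamma\uparrow1$.
\end{proof}

The upper bound rests on a deterministic lemma. Call a site $z\in\mZ^d$ occupied
if its $A$-cell is. Say that two occupied sites $z,z'$ are \emph{linked} if
$z-z'\in D$ and the $B$-cell $z+z'$ is occupied. Put
\[
D^*:=\{w\in D:w_1\ne0\},\qquad N:=|D^*|,\qquad L:=5Nm .
\]
The \emph{window} at $z$ consists of the $A$-cells $y$ with $|y-z|_\infty\le L$
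and the $B$-cells $y$ with $|y-2z|_\infty\le2L$.

\begin{lem}
\label{lem:rays}
If every window has fewer than $N$ vacant cells, then any two occupied sites are
joined by a path of links.
\end{lem}

\begin{proof}
Among $N$ consecutive sites on a coordinate line, one is occupied. Hence any two
occupied sites are joined by a sequence of occupied sites with steps of
$\ell_\infty$-length less than $2N$. After a translation, it is enough to join
occupied sites $0$ and $z$ with $|z|_\infty<2N$.

{\sc Rays.} Let $x\in\{0,z\}$. For $w\in D^*$, with $\sigma$ the sign of $w_1$,
the ray $w$ from $x$ is the sequence
\[
x_0=x,\qquad x_i=x+v_i,\quad\text{where } v_i=w+(i-1)\sigma me_1,\quad i\ge1 .
\]
Its steps lie in $D$. It uses the $A$-cells $x_i$, $i\ge1$, and the $B$-cells
$x_i+x_{i+1}$, $i\ge0$. Different rays from $x$ use different cells. Indeed,
since $1\le|w_1|\le m$, each $v_i$ determines $w$, which settles the $A$-cells.
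The $B$-cells, relative to $2x$, are $w$ and $2v_i+\sigma me_1$, $i\ge1$. The
first coordinate has modulus at most $m$ for the former. For the latter it has
modulus above $m$ and sign $\sigma$. So each $B$-cell determines $w$ too.

There are $N$ rays, so one of them uses no vacant cell of the window at $x$. This
ray is a path of links for as long as it stays within $\ell_\infty$-distance $L$
of $x$.

{\sc Shells.} For $2N\le j<3N$ let
\[
S_j:=\{y\in\mZ^d:jm\le|y|_\infty<(j+1)m\}.
\]
This shell uses the $A$-cells $y\in S_j$, and the $B$-cells $y+y'$ with
$y,y'\in S_j$ and $|y-y'|=1$. Such a sum determines the pair $\{y,y'\}$, so
different shells use different cells. All these cells are in the window at $0$,
so one of the $N$ shells, say $S_j$, uses no vacant cell. Since $d\ge2$, the set
$S_j$ is connected under nearest-neighbour steps, and all these steps are links.

The chosen rays from $0$ and $z$ start in $\{|y|_\infty<jm\}$ and go to infinity
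in steps of length at most $m$. Each therefore visits $S_j$, and up to its first
visit it stays within $\ell_\infty$-distance $3Nm+2N\le L$ of its starting point.
The two rays and the shell join $0$ to $z$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:conn}.}
By Proposition~\ref{prop:lower}, only the upper bound remains. Fix $m$ and
$\ep>0$. For an integer $k>2L$ take $h=1/(2k)$, so that the cells of each type
tile $U$, and extend the configuration periodically to $\mR^d$. Up to periodicity
there are $k^d$ windows. Each consists of $K=K(d,m)$ cells, which are distinct in
$U$. Let $F(t,k)$ be the event that at stage $t$ every window has fewer than $N$
vacant cells.

On $F(t,k)$, the graph $G_n((m+2\sqrt d)h)$ is connected for all $n\ge t$.
Indeed, occupied cells stay occupied, and any two $A$-points have lifts in two
different $A$-cells. Lemma~\ref{lem:rays} joins these cells by links, and
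(\ref{eqn:mid}) turns the links into a path between the two points.

At stage $t$ the cells of a window are vacant independently, with probability
$e^{-2^dth^d}$ or $e^{-cth^d}$ according to type. So
\begin{equation}
\label{eqn:union}
\pr{F(t,k)^c}\le k^dK^N\exp(-\kappa Nth^d).
\end{equation}
Let $t_j=(1+\ep)^j$. For large $j$ let $k_j$ be the largest integer for which
$h_j=1/(2k_j)$ satisfies
\[
\kappa Nt_jh_j^d\ge(1+\ep)\log t_j .
\]
Then $k_j\to\infty$, the two sides are asymptotically equal, and $k_j^d\le t_j$
for large $j$. By (\ref{eqn:union}),
$\pr{F(t_j,k_j)^c}\le K^Nt_j^{-\ep}$, which is summable. Hence, almost surely,
for all large $j$ and all $t_j\le n<t_{j+1}$,
\[
\alpha_n^*(c)\le\frac{c\,\theta_d\,t_{j+1}(m+2\sqrt d)^dh_j^d}{\log t_j}
\;\longrightarrow\;(1+\ep)^2\,\frac c\kappa\cdot\frac{\theta_d(m+2\sqrt d)^d}{N}
\qquad(j\to\infty).
\]
Since $N\sim\theta_dm^d$, letting $m\to\infty$ and $\ep\downarrow0$ finishes the
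proof. \qed

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:poisson}.}
Write $r=r_n(c,\beta)$ and take $n$ so large that $0<r<1/4$. Call $x\in U$
\emph{uncovered} if $B_x(r)$ contains no $B$-point. This has probability
$\beta/n$. Let $W'$ be the number of uncovered $A$-points. All of them are
isolated, so $W'\le W_n(r)$.

{\sc Step 1: $W'$ is asymptotically Poisson.}
Let $V$ be the volume of the uncovered set. Given the $B$-points, $W'$ is Poisson
with mean $nV$, and $\EXP{W'}=\EXP{nV}=\beta$.

Let $0<|y|\le2r$. A line parallel to $y$ and within distance $r/2$ of $0$ meets
$B_y(r)\setminus B_0(r)$ in length at least $\min\{r,|y|\}\ge|y|/2$. Thus
$\|B_y(r)\setminus B_0(r)\|\ge br^{d-1}|y|$ for some $b=b(d)>0$. Points more than
$2r$ apart are uncovered independently, so
\[
\mathsf{Var}(nV)\le n^2\int_{\mR^d}\frac\beta n\,e^{-cnbr^{d-1}|y|}\,dy
=O\bigl((nr^d)^{1-d}\bigr)\to0 .
\]
Hence $nV\to\beta$ in probability, and $W'$ converges in distribution to a
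Poisson variable of mean $\beta$.

{\sc Step 2: $\EXP{W_n(r)-W'}\to0$.}
The Mecke formula (\cite[Theorem 4.1]{Last17}) states that, for a Poisson process
$\cP$ of intensity $n$ on $U$ and measurable $f\ge0$,
\[
\mathsf{E}\sum_{x\in\cP}f(x,\cP)=n\int_U\mathsf{E}f(x,\cP\cup\{x\})\,dx .
\]
It gives $\EXP{W_n(r)-W'}=n\pr{H}$, where $H$ is the event that an extra
$A$-point placed at $0$ is isolated although $B_0(r)$ contains a $B$-point.

Fix $m>3\sqrt d$ and take $h=r/(m+2\sqrt d)$. The cells with indices in $D$ lie
in $B_0(2r)$, so those of each type are disjoint in $U$. Let $J$ be the set of
$w\in D$ whose $A$-cell is vacant, the extra point being ignored. Suppose that
$H$ occurs. By (\ref{eqn:mid}) with $z=0$ and $z'=w$, the $B$-cell $w$ is vacant
for each $w\in D\setminus J$.

Next, if $y\in B_0(r)$ is a $B$-point, then $B_y(r)$ contains no $A$-point other
than the extra one. An $A$-cell $w$ that meets $B_y((m-3\sqrt d)h)$ lies in
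$B_y(r)$ and satisfies $|2hw|\le r+(m-2\sqrt d)h=2hm$, so $w\in J$. Comparing
volumes,
\[
|J|\ge \ell:=2^{-d}\theta_d(m-3\sqrt d)^d .
\]
We sum over the possible sets $J$ and use $c<2^d$ to obtain
\[
\pr{H}\le2^{|D|}\exp\bigl(-nh^d\,[\,c|D|+(2^d-c)\ell\,]\bigr)
=2^{|D|}(\beta/n)^{\gamma_m},
\]
where
\[
\gamma_m=\frac{c|D|+(2^d-c)\ell}{c\,\theta_d(m+2\sqrt d)^d}
\;\longrightarrow\;1+\frac1c-\frac1{2^d}>1\qquad(m\to\infty).
\]
Choosing $m$ with $\gamma_m>1$ gives $n\pr{H}\to0$.

The two steps prove the claims about $W_n(r)$. The claim about $M_n$ follows
because $\pr{M_n\le r}=\pr{W_n(r)=0}$. \qed

\begin{thebibliography}{99}

\bibitem[Appel and Wierman 1987]{Appel87}
{\sc Appel, M. J. and Wierman, J. C.} (1987). On the absence of infinite AB
percolation clusters in bipartite graphs. {\em J. Phys. A} {\bf 20}, 2527--2531.

\bibitem[Dereudre and Penrose 2018]{Dereudre18}
{\sc Dereudre, D. and Penrose, M. D.} (2018). On the critical threshold for
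continuum AB percolation. {\em J. Appl. Prob.} {\bf 55}. arXiv:1712.04737.

\bibitem[Gilbert 1961]{Gilbert61}
{\sc Gilbert, E. N.} (1961). Random plane networks. {\em J. SIAM} {\bf 9},
533--543.

\bibitem[Halley 1980]{Halley80}
{\sc Halley, J. W.} (1980). AB percolation on triangular lattice. In
{\em Ordering in Two Dimensions}, ed. S. Sinha, North-Holland, 369--371.

\bibitem[Higgs et al. 2024]{Higgs24}
{\sc Higgs, F., Penrose, M. D. and Yang, X.} (2024). Covering one point process
with another. arXiv:2401.03832.

\bibitem[Iyer and Yogeshwaran 2012]{IY}
{\sc Iyer, S. K. and Yogeshwaran, D.} (2012). Percolation and connectivity in AB
random geometric graphs. {\em Adv. Appl. Prob.} {\bf 44}, 21--41.
arXiv:0904.0223.

\bibitem[Last and Penrose 2017]{Last17}
{\sc Last, G. and Penrose, M. D.} (2017). {\em Lectures on the Poisson Process}.
Cambridge University Press.

\bibitem[Meester and Roy 1996]{Meester96}
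{\sc Meester, R. and Roy, R.} (1996). {\em Continuum Percolation}. Cambridge
University Press.

\bibitem[Penrose 2003]{Penrose03}
{\sc Penrose, M. D.} (2003). {\em Random Geometric Graphs}. Oxford University
Press.

\bibitem[Penrose 2014]{Penrose14}
{\sc Penrose, M. D.} (2014). Continuum AB percolation and AB random geometric
graphs. {\em J. Appl. Prob.} {\bf 51A}, 333--344. arXiv:1405.2717.

\bibitem[Wierman and Appel 1987]{Wierman87}
{\sc Wierman, J. C. and Appel, M. J.} (1987). Infinite AB percolation clusters
exist on the triangular lattice. {\em J. Phys. A} {\bf 20}, 2533--2537.

\end{thebibliography}
\end{document}
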